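# Algebras of $p$-adic distributions and division of power series

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $G$ be a compact locally $L$-analytic group, where $L$ is a finite extension of $\mathbb Q_p$, and let $K\subseteq\mathbb C_p$ be a complete, discretely valued field containing $L$. The theory of admissible locally analytic representations rests on a theorem of Schneider and Teitelbaum ([ST3] Thm. 5.1): the algebra $D(G,K)$ of locally analytic distributions is a Fréchet-Stein algebra. Roughly, it is a projective limit of noetherian Banach algebras along flat maps. Their second main theorem ([ST3] Thm. 5.2) says that the distribution algebra of the underlying $\mathbb Q_p$-analytic group is faithfully flat over the Iwasawa algebra $L[[G]]$. In this paper we give elementary proofs of both theorems in their full generality.

The original proof starts from a uniform open subgroup and from Lazard's theorem on the graded ring of its completed group ring ([Laz] III.2.3.3). It factors each transition map through an auxiliary Banach algebra, enlarges $K$, computes graded rings for both factors, and lifts flatness by the theory of Zariskian filtrations ([LVO]). Emerton's proof ([Eme] §§5.2–5.3) works with enveloping algebras with partial divided powers. Following Berthelot ([Ber]), it obtains flatness from an intermediate noetherian ring and the Artin-Rees theorem. Ardakov and Wadsley ([AW] §10) approach the Banach algebras, and faithful flatness, through microlocalization and Rees rings.

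We replace this machinery by two observations. The first is that, in a sufficiently small chart, Amice's transform makes convolution a small perturbation of the commutative product of power series:
$$\|f*g-fg\|_r\le r\,\|f\|_r\|g\|_r .$$
This can be read off from the Taylor series of the group law. No structure theory of $p$-adic groups is involved, and $p=2$ needs no separate treatment.

The estimate allows ordinary long division by leading terms. The second observation is that the divisors can be chosen so that the division respects two norms at once. One norm makes the process converge, which gives the noetherian property. The bound for the other norm gives flatness. The same division, with the norm of the Iwasawa algebra as the second norm, leads to faithful flatness.

Several ingredients come from elsewhere. Estimates for Mahler coefficients related to Lemma 2.2 occur in the work of Liu, Wan and Xiao on the eigencurve ([LWX] §3). Division by leading terms goes back to Hironaka and Buchberger; for commutative Tate algebras see [CVV1]. Recording an *écart* as an additional exponent is Mora's device ([Mor]). Caruso, Vaccon and Verron ([CVV2]) use an écart to preserve overconvergence in commutative Tate algebras, and theirs is the closest precedent we know for Prop. 3.2. The reduction to a small $\mathbb Q_p$-analytic subgroup follows [ST3], and so does the idea of letting the radius tend to $1$ in Lemma 5.2. We prove all these steps here and use no result of [ST3]. Our norms come from a chart of our choosing. We make no assertion about the norms attached in [ST3] to a prescribed $p$-valuation, which do not enter the statement of either theorem.

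Section 1 contains a flatness criterion for Banach algebras. The two observations occupy sections 2 and 3. The Fréchet-Stein property follows in section 4, and faithful flatness in section 5.

**Notation:** We normalize $|p|=p^{-1}$. A *radius* is one of the numbers $r_n:=p^{-1/n}$ with $n\ge1$. We write $G_0$ for $G$ viewed as a locally $\mathbb Q_p$-analytic group, and $d$ for its dimension. For multi-indices, $|\alpha|$ is the sum of the entries and $\le$ is the componentwise order. For a series $f=\sum_\alpha f_\alpha T^\alpha$ in $T=(T_1,\dots,T_d)$ we put $\|f\|_r:=\sup_\alpha|f_\alpha|r^{|\alpha|}$.

Recall ([ST1] §2) that $D(G,K)$ is the strong dual of the space of $K$-valued locally analytic functions on $G$. It is a Fréchet algebra under convolution, and Dirac distributions satisfy $\delta_\gamma*\delta_{\gamma'}=\delta_{\gamma\gamma'}$. Besides the open mapping theorem we use the following three facts, none of which concerns the structure of the group.

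**(A)** (Amice, Mahler; see [Ami], [Laz] III.1.2.4 and III.1.3.9, [ST2] Thm. 2.2.) The map $\lambda\mapsto\sum_\alpha\lambda\big(\binom x\alpha\big)T^\alpha$ is a topological isomorphism from $D(\mathbb Z_p^d,K)$ onto the space of $f\in K[[T]]$ with $\|f\|_r<\infty$ for all $r<1$, topologized by these norms. The $\mathbb Z_p$-valued measures correspond to $\mathbb Z_p[[T]]$.

**(B)** The natural algebra homomorphism $D(G_0,K)\to D(G,K)$ is a topological quotient map. See [ST2] Lemma 1.2 and the discussion following it. The groups there are commutative, but the assertion only depends on the manifold $G$, which is a finite disjoint union of polydiscs.

**(C)** (Dickson's lemma; see [CLO] Chap. 2 §4.) Every subset $S\subseteq\mathbb N_0^n$ contains a finite subset $S_0$ such that each element of $S$ is $\ge$ some element of $S_0$.

## 1. Noetherian Banach algebras

In this section $B$ is a left noetherian $K$-Banach algebra with a submultiplicative norm, and $B^l$ carries the maximum norm. The first lemma is standard (compare [BGR] 3.7.2).

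**Lemma 1.1:** *Every left submodule $M\subseteq B^l$ is closed.*

Proof: Let $x_1,\dots,x_n$ generate the closure $\overline M$. The corresponding surjection $B^n\to\overline M$ is open. Hence there are $b_{ij}\in B$ of norm $<1$ such that $x_i-\sum_jb_{ij}x_j\in M$ for all $i$. The matrix $1-(b_{ij})$ is invertible by the geometric series, so all $x_i$ lie in $M$. ∎

**Lemma 1.2:** *Let $A\subseteq B$ be a dense subalgebra and $I=Ag_1+\dots+Ag_l$ a left ideal of $A$. Suppose there is a constant $C$ such that every $f\in I$ can be written as $\sum_iq_ig_i$ with $q_i\in A$ and $\|q_i\|\le C\|f\|$. Then $B\otimes_AI\to B$ is injective.*

Proof: Define $u:B^l\to B$ by $u(b):=\sum_ib_ig_i$, and put $N:=A^l\cap\ker u$. Then $B\otimes_AI=B^l/BN$, so we must show that $\ker u\subseteq BN$. Write $x\in\ker u$ as a limit of elements $x_k\in A^l$. The $u(x_k)$ lie in $I$ and tend to zero. By assumption $u(x_k)=u(y_k)$ for a sequence $y_k\in A^l$ which tends to zero. Thus $x$ is the limit of the elements $x_k-y_k\in N$, and $BN$ is closed by Lemma 1.1. ∎

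## 2. Convolution in a small chart

We call a map $\phi:\mathbb Z_p^n\to\mathbb Z_p^d$ *nearly linear* if
$$\phi(x)=\ell(x)+\sum_{|\mu|\ge2}a_\mu x^\mu$$
with a linear map $\ell:\mathbb Z_p^n\to\mathbb Z_p^d$ and coefficients $a_\mu\in p^{|\mu|}\mathbb Z_p^d$.

**Lemma 2.1:** *There is an open normal subgroup $H\subseteq G_0$ with a chart $H\cong\mathbb Z_p^d$, sending $1$ to $0$, in which:*

*i. the multiplication of $H$ is nearly linear, with linear part $x+y$;*

*ii. conjugation by any $\gamma\in G$ is nearly linear.*

Proof: Take any chart of $G_0$ centered at $1$. The compact group $\mathrm{Ad}(G)$ stabilizes a lattice in the tangent space. After a linear change of coordinates this lattice is $\mathbb Z_p^d$. Multiplication, inversion and the conjugations then fix the origin and have the integral linear parts $x+y$, $-x$ and $\mathrm{Ad}(\gamma)x$.

There is an integer $c\ge0$ such that all these maps are given, for arguments in $p^c\mathbb Z_p^d$, by power series with coefficients $a_\mu\in p^{-c|\mu|}\mathbb Z_p^d$. One $c$ serves for all $\gamma$, because the compact set $G\times\{1\}$ is covered by finitely many polydiscs on which $(\gamma,x)\mapsto\gamma x\gamma^{-1}$ is a convergent power series.

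Put $m:=2c+2$ and $H:=p^m\mathbb Z_p^d$, with the coordinate $p^{-m}x$. This rescaling multiplies $a_\mu$ by $p^{m(|\mu|-1)}$, and $m(|\mu|-1)\ge(c+1)|\mu|$ for $|\mu|\ge2$. So all our maps become nearly linear. In particular they preserve $H$, which is therefore a normal subgroup. ∎

We fix this chart and use (A) to view $D:=D(H,K)$ as a space of power series. It carries the convolution $f*g$ and also the commutative product $fg$. The Dirac distribution at $a\in\mathbb Z_p^d$ is the series
$$[a]:=(1+T_1)^{a_1}\cdots(1+T_d)^{a_d},$$
and the monomial $T^\alpha$ is the finite difference
$$\Delta^\alpha:=\sum_{\beta\le\alpha}(-1)^{|\alpha-\beta|}\binom\alpha\beta\delta_\beta .$$
For $\alpha\in\mathbb N_0^n$ we may apply $\Delta^\alpha$ to any function on $\mathbb Z_p^n$ with values in an abelian group. It kills the polynomials of total degree $<|\alpha|$. Let $\mathfrak m:=(p,T_1,\dots,T_d)$ be the maximal ideal of the commutative ring $\mathbb Z_p[[T]]$.

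**Lemma 2.2:** *If $\phi:\mathbb Z_p^n\to\mathbb Z_p^d$ is nearly linear with linear part $\ell$, then for all $\alpha\in\mathbb N_0^n$ we have*
$$\Delta^\alpha[\phi(x)]\in\mathfrak m^{|\alpha|}\qquad\text{and}\qquad\Delta^\alpha[\phi(x)]-\Delta^\alpha[\ell(x)]\in\mathfrak m^{|\alpha|+1}.$$

Proof: For $j\ge0$ consider the functions $uP(x)$ on $\mathbb Z_p^n$ where, for some $k\ge0$, we have $u\in\mathfrak m^{k+j}$ and $P$ is a polynomial of degree $\le k$ with values in $\mathbb Z_p$. Let $E_j$ be the closure, for $\mathfrak m$-adic uniform convergence, of the additive group which they generate. Then
$$E_iE_j\subseteq E_{i+j}\qquad\text{and}\qquad\Delta^\alpha(E_j)\subseteq\mathfrak m^{|\alpha|+j}.$$
For $\mu\ne0$ and $u\in\mathfrak m^{|\mu|+j}$ the binomial series gives
$$(1+u)^{x^\mu}=1+\sum_{k\ge1}u^k\binom{x^\mu}k\in1+E_j .$$
Since $(1+\mathfrak m^k)^p\subseteq1+\mathfrak m^{k+1}$ for $k\ge1$, we have $[a]\in1+\mathfrak m^{k+1}$ whenever $a\in p^k\mathbb Z_p^d$ and $k\ge0$. Writing $\ell(x)=\sum_ix_i\ell_i$ with $\ell_i\in\mathbb Z_p^d$, we obtain
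$$[\ell(x)]=\prod_i[\ell_i]^{x_i}\in E_0\qquad\text{and}\qquad[\phi(x)]=[\ell(x)]\prod_{|\mu|\ge2}[a_\mu]^{x^\mu}\in[\ell(x)]+E_1 .$$
Now apply $\Delta^\alpha$. ∎

**Proposition 2.3:** *Let $1/p\le r\le1$, and let $f,g\in D$ have finite norm $\|\ \|_r$. Then:*

*i. $\|f*g-fg\|_r\le r\|f\|_r\|g\|_r$; in particular $\|f*g\|_r\le\|f\|_r\|g\|_r$;*

*ii. $\|\delta_\gamma*f*\delta_{\gamma^{-1}}\|_r=\|f\|_r$ for all $\gamma\in G$.*

Proof: Let $\phi$ be the multiplication of $H$. Expanding monomials into Dirac distributions we see that
$$T^\alpha*T^\beta=\Delta^{(\alpha,\beta)}[\phi(x,y)]\qquad\text{and}\qquad T^{\alpha+\beta}=\Delta^{(\alpha,\beta)}[x+y].$$
In the same way $\delta_\gamma*T^\alpha*\delta_{\gamma^{-1}}=\Delta^\alpha[\gamma x\gamma^{-1}]$. Lemma 2.2 therefore says that
$$T^\alpha*T^\beta-T^{\alpha+\beta}\in\mathfrak m^{|\alpha|+|\beta|+1}\qquad\text{and}\qquad\delta_\gamma*T^\alpha*\delta_{\gamma^{-1}}\in\mathfrak m^{|\alpha|}.$$
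As $|p|\le r$, the elements of $\mathfrak m^k$ have norm $\le r^k$. For polynomials this proves i. and the inequality $\le$ in ii. A general element of $D$ is the limit of its truncations, whose norms are no larger. Both products are continuous on $D$, and a bound on $\|\ \|_r$ survives coefficientwise limits. So the inequalities hold in general. Equality in ii. follows by using $\gamma^{-1}$. ∎

For a radius $r$ the completion of $D$ with respect to $\|\ \|_r$ is
$$D_r:=\{f\in K[[T]]:|f_\alpha|r^{|\alpha|}\to0\}.$$
By continuity it is a Banach algebra under $*$ in which Prop. 2.3.i still holds. For radii $s\le r$ it is a dense subalgebra of $D_s$. From now on, ideals and modules always refer to the product $*$.

## 3. Division with two norms

We fix a radius $r$ and a pair $(A,s)$ of one of the following two kinds:

(a) $A=D_r$, and $s\le r$ is a radius;

(b) $A=\{f\in K[[T]]:\|f\|_1<\infty\}$, and $s=1$.

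Case (b) will only be needed in section 5. In both cases Prop. 2.3 shows that $A$ is a subalgebra of $D_r$ on which $\|\ \|_r$ and $\|\ \|_s$ are submultiplicative. Each ball $\{f\in A:\|f\|_s\le C\}$ is closed in $D_r$, since it is defined by bounds on the individual coefficients.

Let $0\ne f\in A$. Finitely many of its terms $f_\alpha T^\alpha$ have $r$-norm equal to $\|f\|_r$. Among them, the one with the lexicographically largest exponent is the *leading term* $\mathrm{lt}(f)$. We denote its exponent by $\alpha(f)$. We write $f'\prec f$ if either $\|f'\|_r<\|f\|_r$, or these norms are equal and $\alpha(f')$ is lexicographically smaller than $\alpha(f)$.

Since $K$ is discretely valued, the nonzero values of both norms lie in $\theta^{\mathbb Z}$ for some $\theta>1$. This has two consequences. First, any infinite sequence $f_0\succ f_1\succ\cdots$ tends to zero in $D_r$: the lexicographic order is a well-ordering, so the norm must drop infinitely often. Secondly, the equation
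$$\|f\|_s=\theta^{e(f)}\,\|\mathrm{lt}(f)\|_s$$
defines an integer $e(f)\ge0$, the *écart* of $f$. We put
$$\nu(f):=(\alpha(f),e(f))\in\mathbb N_0^{d+1}.$$

**Lemma 3.1:** *Let $f,g\in A$ be nonzero with $\nu(g)\le\nu(f)$, and let $\tau$ be the term $\mathrm{lt}(f)/\mathrm{lt}(g)$. Then*
$$f-\tau*g\prec f\qquad\text{and}\qquad\|\tau\|_t\|g\|_t\le\|f\|_t\quad\text{for }t=r,s.$$

Proof: Clearly $\|\tau\|_r\|g\|_r=\|f\|_r$, and
$$\|\tau\|_s\|g\|_s=\theta^{e(g)}\|\mathrm{lt}(f)\|_s\le\theta^{e(f)}\|\mathrm{lt}(f)\|_s=\|f\|_s .$$
The commutative product $\tau g$ has the same leading term as $f$, so $f-\tau g\prec f$. By Prop. 2.3.i, replacing $\tau g$ by $\tau*g$ adds a series of $r$-norm $<\|f\|_r$. This does not affect the relation. ∎

A *standard basis* of a left ideal $I\subseteq A$ is a finite list of nonzero elements $g_1,\dots,g_l\in I$ such that every nonzero $f\in I$ satisfies $\nu(g_i)\le\nu(f)$ for some $i$. Every left ideal has one, by (C) applied to $\nu(I\setminus\{0\})$.

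**Proposition 3.2:** *If $g_1,\dots,g_l$ is a standard basis of $I$, then every $f\in I$ can be written as*
$$f=\sum_iq_i*g_i\qquad\text{with }q_i\in A\text{ and }\|q_i\|_t\|g_i\|_t\le\|f\|_t\text{ for }t=r,s.$$

Proof: Put $f_0:=f$. As long as $f_k\ne0$, let $i(k)$ be the smallest index with $\nu(g_{i(k)})\le\nu(f_k)$, and put
$$\tau_k:=\mathrm{lt}(f_k)/\mathrm{lt}(g_{i(k)}),\qquad f_{k+1}:=f_k-\tau_k*g_{i(k)}\in I.$$
Lemma 3.1 and induction give $f_{k+1}\prec f_k$ and
$$\|\tau_k\|_t\|g_{i(k)}\|_t\le\|f_k\|_t\le\|f\|_t\qquad\text{for }t=r,s.$$
Either the process stops at zero, or the $f_k$, and with them the $\tau_k$, tend to zero in $D_r$. So the sums $q_i:=\sum_{i(k)=i}\tau_k$ converge in $D_r$, and $f=\sum_iq_i*g_i$. The partial sums satisfy both bounds. Since the corresponding balls are closed in $D_r$, the $q_i$ lie in $A$ and satisfy them too. ∎

**Theorem 3.3:** *For radii $s\le r$ the algebra $D_r$ is left noetherian, and $D_s$ is flat as a right $D_r$-module.*

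Proof: We use Prop. 3.2 in case (a). It shows that every left ideal $I\subseteq D_r$ is finitely generated. This holds for every radius, so $D_s$ is left noetherian too. The bound for $t=s$ is the hypothesis of Lemma 1.2 for the dense subalgebra $D_r\subseteq D_s$. Hence $D_s\otimes_{D_r}I\to D_s$ is injective for every $I$, which means flatness. ∎

## 4. The Fréchet-Stein property

**Definition:** *A $K$-Fréchet algebra is Fréchet-Stein if its topology is given by an increasing sequence of seminorms, for each of which the multiplication is continuous, such that the Hausdorff completions $A_1,A_2,\dots$ are left noetherian and each $A_n$ is a flat right $A_{n+1}$-module.*

**Theorem 4.1:** *For every compact locally $L$-analytic group $G$ the algebra $D(G,K)$ is Fréchet-Stein.*

Proof: *Step 1:* We pass from $H$ to $G_0$. Let $\gamma_1=1,\gamma_2,\dots,\gamma_m$ represent the cosets of $H$. The partition of $G$ into these cosets gives a topological direct sum
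$$B:=D(G_0,K)=\bigoplus_jD*\delta_{\gamma_j}.$$
So the norms $\|\sum_jf_j*\delta_{\gamma_j}\|_r:=\max_j\|f_j\|_r$, which increase with the radius $r$, define the topology of $B$. If $\gamma_i\gamma_j=h\gamma_k$ with $h\in H$, then for $f,g\in D$ we have
$$(f*\delta_{\gamma_i})*(g*\delta_{\gamma_j})=f*(\delta_{\gamma_i}*g*\delta_{\gamma_i^{-1}})*\delta_h*\delta_{\gamma_k}.$$
Since $\|\delta_h\|_r=1$, Prop. 2.3 shows that these norms are submultiplicative.

The completion $B_r$ is a free left $D_r$-module on the $\delta_{\gamma_j}$, so it is left noetherian by Thm. 3.3. For $s\le r$, multiplication gives an isomorphism $D_s\otimes_{D_r}B_r\cong B_s$ of right $B_r$-modules.

*Step 2:* We pass from $G_0$ to $G$. By (B) we have $D(G,K)=B/J$ for a closed two-sided ideal $J$, and the quotient seminorms of the $\|\ \|_r$ define the topology. They are submultiplicative. The corresponding completions are the left noetherian algebras $Q_r:=B_r/J_r$, where $J_r$ is the closure of $J$ in $B_r$.

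For $s\le r$ the left ideal $B_sJ_r$ lies between $J$ and $J_s$, and it is closed by Lemma 1.1. Hence it equals $J_s$, and $Q_s=B_s\otimes_{B_r}Q_r$. For any left $Q_r$-module $M$ we therefore have natural isomorphisms
$$Q_s\otimes_{Q_r}M\cong B_s\otimes_{B_r}M\cong D_s\otimes_{D_r}M .$$
The right hand side is exact in $M$ by Thm. 3.3. So the algebras $A_n:=Q_{r_n}$ are as required. ∎

**Remark:** The same chart satisfies Lemma 2.1 for the opposite group, and by Prop. 2.3.ii it leads to the same norms on $B$. Hence the $Q_r$ are noetherian, and the transition maps are flat, on both sides.

## 5. Faithful flatness over the Iwasawa algebra

We put $L[[G]]:=L\otimes_{\mathbb Z_p}\mathbb Z_p[[G]]$. This is the algebra of $L$-valued measures on $G$, and it is a subring of $D(G_0,K)$. By (A) the subring $\Lambda:=L[[H]]$ of $D$ consists of the series with bounded coefficients in $L$. It is therefore the algebra of case (b) in section 3, formed with $L$ in place of $K$. In particular Prop. 3.2 applies to $\Lambda$, for every radius $r$, and $\Lambda$ is left noetherian.

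The extension $K/L$ may be infinite, and we handle it with orthogonal bases. Any finite dimensional $L$-subspace of $K$ which contains $1$ has a basis $c_1=1,c_2,\dots,c_n$ with $|\sum_ja_jc_j|=\max_j|a_jc_j|$ for all $a_j\in L$. To find one, choose $c_{j+1}$ of minimal absolute value in a nonzero coset of $Lc_1+\dots+Lc_j$; this is possible because the coset is closed and the valuation is discrete. For such a basis and any $f_1,\dots,f_n\in\Lambda$ we have
$$\Big\|\sum_jc_jf_j\Big\|_r=\max_j|c_j|\,\|f_j\|_r .\tag{+}$$
It follows that $\Lambda_K:=K\otimes_L\Lambda$ embeds into $D$. It contains the polynomials and so is dense in every $D_r$.

**Proposition 5.1:** *The right $\Lambda$-modules $D_r$, for any radius $r$, and $D$ are flat.*

Proof: Let $I\subseteq\Lambda$ be a left ideal. For a given radius $r$ choose a standard basis $g_1,\dots,g_l$. Any element of $I_K:=K\otimes_LI$ has the form $f=\sum_jc_jf_j$ with $f_j\in I$ and $c_j$ as above. Dividing each $f_j$ by Prop. 3.2 and using $(+)$, we get $f=\sum_iq_i*g_i$ with $q_i\in\Lambda_K$ and $\|q_i\|_r\|g_i\|_r\le\|f\|_r$. By Lemma 1.2 the map
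$$D_r\otimes_\Lambda I=D_r\otimes_{\Lambda_K}I_K\longrightarrow D_r$$
is injective. Thus $D_r$ is flat.

For $D$ we use the Mittag-Leffler argument. Choose an exact sequence
$$\Lambda^c\xrightarrow{\,w\,}\Lambda^b\xrightarrow{\,v\,}\Lambda^a\xrightarrow{\,u\,}\Lambda\longrightarrow\Lambda/I\longrightarrow0 .$$
It stays exact after tensoring with any $D_r$. Let $x\in D^a$ with $u(x)=0$. For each $k$ there is a $y_k\in D_{r_k}^b$ with $v(y_k)=x$. The difference $y_{k+1}-y_k$ lies in $w(D_{r_k}^c)$, in which $w(D^c)$ is dense. Correcting $y_2,y_3,\dots$ in turn by elements of $w(D^c)$, we arrange that $\|y_{k+1}-y_k\|_{r_k}\le p^{-k}$. The $y_k$ then converge, for every radius, to an element $y\in\bigcap_rD_r^b=D^b$ with $v(y)=x$. Hence $\mathrm{Tor}_1^\Lambda(D,\Lambda/I)=0$ for all $I$. ∎

**Lemma 5.2:** *For every proper left ideal $I\subset\Lambda$ there is a radius $r$ such that $\|1-f\|_r\ge1$ for all $f\in I$.*

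Proof: For $0\ne f\in\Lambda$ consider the exponents $\alpha$ with $|f_\alpha|=\|f\|_1$. Among those of least degree let $\beta(f)$ be the lexicographically largest. Only finitely many terms of $f$ have smaller degree, and their coefficients are strictly smaller in absolute value. So for all $r$ close enough to $1$ we have $\alpha(f)=\beta(f)$ and $e(f)=0$.

No nonzero element of $I$ has $\beta(f)=0$. Otherwise $I$ would contain an element $1-h$, where $h$ has no constant term and $\|h\|_1\le1$. Then $\|h\|_{1/p}<1$, and the convolution powers of $h$ would sum in $D_{1/p}$ to an inverse of $1-h$. The coefficients of this inverse lie in $L$ and are bounded by $1$, so $I$ would contain a unit of $\Lambda$.

By (C) there are nonzero $g_1,\dots,g_l\in I$ such that
$$S:=\bigcup_i\big(\beta(g_i)+\mathbb N_0^d\big)$$
contains $\beta(f)$ for every nonzero $f\in I$. We have just seen that $0\notin S$. Fix $r$ so close to $1$ that $\nu(g_i)=(\beta(g_i),0)$ for all $i$.

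Suppose that $f\in I$ satisfies $\|1-f\|_r<1$. Since $\nu(1)=0$, the list $g_1,\dots,g_l,1$ is a standard basis of the unit ideal. Prop. 3.2 gives
$$1-f=\sum_iq_i*g_i+q\qquad\text{with }q_i,q\in\Lambda\text{ and }\|q\|_r<1 .$$
In that division the last divisor $1$ is used only when no $g_i$ applies, that is, when the current leading exponent lies outside $S$. The series $q$ is the sum of these leading terms, so none of its exponents lies in $S$. Hence $1-q=f+\sum_iq_i*g_i$ is a nonzero element of $I$ with no exponent in $S$. This contradicts $\beta(1-q)\in S$. ∎

**Theorem 5.3:** *$D(G_0,K)$ is faithfully flat as a right and as a left $L[[G]]$-module.*

Proof: Let $I\subset\Lambda$ be a proper left ideal, and let $r$ be as in Lemma 5.2. Write $f\in I_K$ as $\sum_jc_jf_j$ with $f_j\in I$ and $c_1=1$ as above. By $(+)$ we have $\|1-f\|_r\ge\|1-f_1\|_r\ge1$. Since $I_K$ is dense in $D_rI$, it follows that $1\notin D_rI$, and so $DI\ne D$. Together with Prop. 5.1 this shows that $D$ is a faithfully flat right $\Lambda$-module.

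The $\delta_{\gamma_j}$ form a basis both of the left $\Lambda$-module $L[[G]]$ and of the left $D$-module $D(G_0,K)$. Hence $D(G_0,K)\cong D\otimes_\Lambda L[[G]]$, and
$$D(G_0,K)\otimes_{L[[G]]}M\cong D\otimes_\Lambda M$$
naturally in the left $L[[G]]$-module $M$. This proves the assertion on the right. The assertion on the left follows by passing to the opposite group. ∎
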